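\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sym}{\hat{\mathcal S}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fo}{\mathfrak o}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sz}{\operatorname{sz}}
\newcommand{\msz}{\operatorname{msz}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exa}[subsubsection]{Example}
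\numberwithin{equation}{subsection}

\begin{document}

\title[Measure-preserving bijections in $p$-adically closed fields]{Definable sets up to measure-preserving bijections in $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two semi-algebraic subsets of $\QQ_p^n$, $n\ge2$, of the same finite Haar measure are related by a single semi-algebraic change of variables with Jacobian determinant $1$, which can be chosen definably in families. We obtain this as part of a complete classification of the definable subsets of $K^n$, of finite or infinite volume, up to measure-preserving definable bijections, for every $p$-adically closed field $K$ and every $n\ge 2$.
\end{abstract}

\maketitle

\section{Introduction}

Cluckers and Halupczok \cite{CH18} determined the Grothendieck semiring of a $\ZZ$-group, and they showed that two Presburger families with the same counting function are related by a definable family of bijections. They proposed this as a step towards two problems on valued fields: to find a criterion for two $p$-adic definable sets to have the same volume, and to understand definable sets up to measure-preserving definable bijections when the value group is a $\ZZ$-group. We solve the first problem, and the second one for $p$-adically closed fields, in all dimensions $n\ge2$. Let $F$ be a finite extension of $\QQ_p$.
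\begin{enumerate}
\item If two semi-algebraic subsets of $F^n$ have the same finite non-zero measure, then there is a semi-algebraic bijection between them whose Jacobian determinant equals $1$ almost everywhere. If this equality of measures holds throughout two semi-algebraic families, then there is a semi-algebraic family of such bijections (Theorem~\ref{thm.fam}).
\item For every elementary extension $K\succ F$, we give a full set of invariants for definable subsets of $K^n$ up to measure-preserving definable bijection (Theorems~\ref{thm.fin} and \ref{thm.gen}).
\end{enumerate}

Thus, in the semi-algebraic version of Hilbert's third problem over $F$, there is no Dehn invariant in dimension $n\ge2$. In dimension $1$ there is one (Example~\ref{ex.one}). The subsets of $F^n$ of infinite measure fall into exactly $n$ classes (Corollary~\ref{cor.F}). As an application, we show that two polynomials in at least two variables have the same Igusa zeta function if and only if, after adding one dummy variable, their absolute values differ by a measure-preserving semi-algebraic substitution (Corollary~\ref{cor.igusa}).

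\medskip

The closest earlier result is the $p$-adic variant of the Kontsevich--Zagier conjecture \cite{KZ} proved by Cluckers and Halupczok in \cite{CH21}. It says that equalities of measures over $\QQ_p$, also in families, follow from a few transformation rules. The corresponding measure on elementary extensions of $\QQ_p$ is the subject of Severin's thesis \cite{Sev}, and we claim no novelty for our ring of volumes. The theorem of \cite{CH21} concerns a Grothendieck \emph{ring}. A deduction may introduce extra variables, and it may add an auxiliary set to both sides and cancel it afterwards; moreover, Jacobians enter only through their absolute value. By (1), one substitution suffices, in the original number of variables, and it can be made to preserve the differential form $dy_1\wedge\dots\wedge dy_n$ itself. This is a strong $p$-adic counterpart of the geometric Kontsevich--Zagier problem of Cresson and Viu-Sos \cite[Problem~2.1]{CV}.

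Semirings of definable sets up to measure-preserving bijections were introduced by Hrushovski and Kazhdan \cite{HK}, who expressed them in terms of the leading term structure for algebraically closed valued fields of residue characteristic $0$. Stout and Vermeulen \cite{SV} extended this to effective Hensel minimal fields of residue characteristic $0$ and asked what happens in mixed characteristic. Result (2) gives an explicit answer for $p$-adically closed fields and the standard volume form. Other forms are covered at the price of one more variable (Corollary~\ref{cor.forms}). We do not treat infinite residue fields.

\medskip

As in \cite{Den84,CH21}, cell decomposition reduces definable sets to Presburger sets with a weight function. The classification of \cite{CH18} then supplies bijections between those. However, their lifts to $K$ are monomial maps, and the determinants of the exponent matrices show up in the Jacobians. Our main observation is that these determinants can be corrected, because an interval of a $\ZZ$-group has definable permutations of any prescribed positive integer slope, namely perfect shuffles (Lemma~\ref{lem.shuffle}). The same shuffles show that multiplication by $p$ is injective on the semigroup of definable sets. This yields a cancellation law for auxiliary sets which fit into finitely many copies of the given ones. The remaining work is to carry out the computation in the Grothendieck group using only such auxiliary sets.

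Section~\ref{s.statement} contains the precise statements. In Section~\ref{s.lift} we lift Presburger sets to $K^n$. Sections~\ref{s.fin} and \ref{s.inf} deal with finite and infinite volume, respectively, and Section~\ref{s.cons} contains the consequences over $F$.

\subsection{On $p$-adically closed fields}\label{s.facts}
We use the following standard facts about $K\succ F$ in the ring language. Definable bijections preserve dimension, and a definable map on $K^n$ is $C^1$ (over $F$, analytic) outside a definable set of dimension less than $n$ \cite{SvdD}. There are definable Skolem functions \cite{vdD}; the definable closure of a subfield is algebraic over it, and it is an elementary substructure if the subfield contains $F$. Definable subsets of powers of the value group are Presburger sets \cite{Clu03}.

We also need cell decomposition with preparation \cite{Den84,Clu01,DH}. Let $X\subseteq K^{r+1}$ be definable, and let $h_i$ be finitely many definable functions from $X$ to the value group. Then up to a set of dimension at most $r$, the set $X$ is a finite disjoint union of cells
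\[
\{(y,y')\in D\times K\mid \alpha(y)\le v(y'-c(y))\le\beta(y),\ y'-c(y)\in\lambda (K^\times)^\ell\}
\]
on which $\ell h_i=\delta_i(y)+k_iv(y'-c(y))$. Here $D,c,\alpha,\beta,\delta_i$ are definable, either inequality may be absent, $\lambda\in K^\times$, $k_i\in\ZZ$, and $(K^\times)^\ell$ denotes the group of $\ell$-th powers.

\section{Statement of the results}\label{s.statement}

\subsection{Terminology and conventions}

The field $F$ has valuation ring $\cO_F$, uniformiser $\pi$ and residue field of cardinality $q$. We normalise by $v(\pi)=1$ and $|\pi|=1/q$, and we put $e:=v(p)$. The Haar measure $\mu$ gives measure $1$ to $\cO_F^n$.

We fix $K\succ F$ with value group $Z$, and we write $N:=Z_{\ge0}$ and $N_\infty:=N\cup\{\infty\}$. Definable means definable with parameters from $K$. (Every $p$-adically closed field has an elementary extension of this form, and the existence of the bijections below is not affected by elementary extensions.) Unless stated otherwise,
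\[
n\ge2\qquad\text{and}\qquad d:=n-1.
\]

\begin{defn}
An \emph{$n$-set} is a formal finite disjoint union of definable subsets of $K^n$. It is \emph{negligible} if its dimension is less than $n$. A \emph{measure-preserving bijection} $X\to Y$ of $n$-sets is a definable $C^1$ bijection between open subsets of $X$ and $Y$ with negligible complements, whose Jacobian determinant has valuation $0$. It is \emph{special} if this determinant is constant equal to $1$. We write $M$ for the semigroup of classes $[X]$ of $n$-sets up to special bijection, under disjoint union.
\end{defn}

Semigroups are commutative and have a zero. In a semigroup, $\bx\le\by$ means that $\bx$ is a summand of $\by$. We write $\bx\propto\by$ if $\bx\le\ell\by$ for some $\ell\in\NN$, and $\bx\asymp\by$ if $\bx\propto\by\propto\bx$.

\subsection{Volumes and monomials}

Like the hyper-cardinality of \cite{CH18}, volume is defined by specialising parameters to the standard model.

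\begin{defn}
A \emph{germ} is given by a tuple $\bar c\in K^l$ and an arbitrary function $f\colon F^l\to\RR\cup\{\infty\}$. Two pairs $(\bar c,f)$ and $(\bar c',f')$ give the same germ if there is an $F$-definable set $S$ containing $(\bar c,\bar c')$ such that $f(\bar s)=f'(\bar s')$ for all $(\bar s,\bar s')\in S(F)$.

If $X=X_{\bar c}$ is a member of an $F$-definable family of $n$-sets, its \emph{volume} $\Vol(X)$ is the germ at $\bar c$ of $\bar s\mapsto\mu(X_{\bar s}(F))$. It is \emph{finite} if it has a real-valued representative.
\end{defn}

The volume does not depend on the family. It is additive, and it is invariant under measure-preserving bijections, because being such a bijection is a first order condition on the parameters. The real-valued germs form a ring. Each $a=v(c)\in Z$ yields germs $a$ and $q^{-a}$, given by $v(s)$ and $|s|$. Let $R$ be the $\QQ$-algebra they generate. Lemma~\ref{lem.basis} will show that they satisfy only the obvious relations. For $K=F$ we have $R=\QQ$ and $\Vol=\mu$.

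\begin{defn}
A \emph{monomial} of degree $k$ is an expression $\fm=t^ba_1\cdots a_k$ with $b\in Z$ and $a_i\in N_\infty\setminus\NN$. It is \emph{bounded} if no $a_i$ is $\infty$, and then $\Vol(\fm):=a_1\cdots a_kq^{-b}\in R$. For a non-zero convex subgroup $H\subseteq Z$, put $\deg_H\fm:=\#\{i\mid a_i\notin H\}$. The \emph{size} of $\fm$ is
\[
\sz(\fm):=(-b+H,\ \deg_H\fm)_H\in\prod_H\,(Z/H\times\NN).
\]
Each factor is ordered lexicographically, and the product is ordered componentwise. We write $\fm\preceq\fm'$ for $\sz(\fm)\le\sz(\fm')$. If $k\le d$, then $B(\fm)$ is the set of $y\in K^n$ with
\[
0\le v(y_i)<a_i\ \ (i\le k),\qquad v(y_i)=0\ \ (k<i\le d),\qquad v(y_1\cdots y_n)\ge b.
\]
\end{defn}

The component $H=Z$ shows that the size of an unbounded monomial is never below that of a bounded one.

\subsection{The main results}

\begin{thm}\label{thm.fin}
The volume of an $n$-set lies in $R\cup\{\infty\}$. Two $n$-sets of finite volume are in special bijection if and only if they have the same volume.
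\end{thm}

For infinite volume we need a further invariant, modelled on the multidimension of \cite{CH18}.

\begin{defn}
Write $X\lesssim Y$ if there is a measure-preserving bijection from $X$ to a subset of a finite disjoint union of copies of $Y$. Call $X$ \emph{full} if $K^n\lesssim X$. If $X$ is not full, its \emph{multisize} $\msz(X)$ is the set of maximal elements of $\{\sz(\fm)\mid B(\fm)\lesssim X\}$. A non-full $X$ is \emph{purely infinite} if $\msz(X)$ consists of sizes of unbounded monomials. (This includes $X=\emptyset$.)

For a set $\Sigma$ of sizes, $R_\Sigma\subseteq R$ is the $\QQ$-span of the volumes of the bounded monomials of degree at most $d$ whose size is below some element of $\Sigma$.
\end{defn}

\begin{thm}\label{thm.gen}
Any two full $n$-sets are in special bijection. A non-full $n$-set $X$ has finite multisize, and it has a partition $X=X_f\sqcup X_u$ with $X_f$ of finite volume and $X_u$ purely infinite. Given such partitions of two non-full $n$-sets $X$ and $Y$, the following are equivalent:
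\begin{enumerate}
\item There is a special bijection $X\to Y$.
\item There is a measure-preserving bijection $X\to Y$.
\item The sets $X_u$ and $Y_u$ have the same multisize $\Sigma$, and $\Vol(X_f)-\Vol(Y_f)\in R_\Sigma$.
\end{enumerate}
\end{thm}

We will see that all these invariants can be read off from a cell decomposition.

\section{Lifting Presburger sets}\label{s.lift}

\subsection{Recall: definable sets in $\ZZ$-groups}

We use the following results. A \emph{cuboid} is a product of intervals $[0,a)$ with $a\in N_\infty$, and linear functions may have rational coefficients and a constant term.
\begin{itemize}
\item[(P1)] Definable sets admit a cell decomposition, and definable functions are piecewise linear. A $\emptyset$-definable subset of $Z^r$ is a finite disjoint union of sets $\gamma_0+N\gamma_1+\dots+N\gamma_l$, where $\gamma_i\in\ZZ^r$ and $\gamma_1,\dots,\gamma_l$ are linearly independent \cite[Theorems~1 and 2]{Clu03}.
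\item[(P2)] Every definable family of sets is in uniformly definable bijection with a finite disjoint union of definable families of cuboids \cite[Corollary~3.3.3]{CH18}.
\item[(P3)] Let $\Sym Z$ be the symmetric algebra of the group $Z$, modulo the identification of $1\in Z$ with the unit. This ring is torsion-free. Bounded definable sets have an additive and multiplicative \emph{hyper-cardinality} $\#$ in $\Sym Z$, with $\#[0,a)=a$. Two definable families of bounded sets are in uniformly definable bijection if and only if corresponding members have the same hyper-cardinality \cite[Lemma~2.2.5, Proposition~4.1.5, Theorem~5.2.2]{CH18}.
\item[(P4)] For definable $\Gamma\subseteq Z^d$ there is a definable bijection $N^d\sqcup\Gamma\to N^d$ \cite[Corollary~5.1.3]{CH18}. By compactness, this holds uniformly in families.
\end{itemize}

\subsection{Weighted sets}

A \emph{weighted set} is a definable set $\Lambda\subseteq Z^r$ with a definable function $w\colon\Lambda\to Z$. The fibres of $w$ are its \emph{levels}. Weighted sets up to weight-preserving definable bijection form a semiring, where weights are added in products. We write $t^b$ for a point of weight $b$, and $a$ for $[0,a)$ with weight $0$. In this way monomials are weighted sets. A sum over a definable index set denotes the total space of the family, and we put $\fg:=\sum_{j\in N}t^j$.

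Let $W$ be the subsemigroup generated by the definable subsets of $Z^d\times Z$, weighted by the last coordinate. Let $W'$ consist of the weighted sets of dimension at most $d$. By (P2), an element of $W'$ is a sum of graphs of definable functions on subsets of $Z^d$, so $W'\subseteq W$. Both semigroups are closed under taking summands. By (P4), the class $\fo$ of $N^d\times Z$ satisfies
\begin{equation}\label{eq.o}
\fo+u=\fo\qquad\text{for all }u\in W.
\end{equation}

\begin{defn}
A \emph{basic} element of $W$ is either a monomial of degree at most $d$, or a series
\begin{equation}\label{eq.series}
t^ba_1\cdots a_k\sum_{0\le j<s}j^r(s-1-j)^{r'}t^{\nu j},
\end{equation}
where $a_i,s\in N_\infty\setminus\NN$, $k+r+r'\le d$, $\nu\ge d$ is a natural number, and $r'=0$ if $s=\infty$. The \emph{leading monomial} of \eqref{eq.series} is $t^ba_1\cdots a_ks^{r'}$. A monomial is its own leading monomial.
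\end{defn}

The series \eqref{eq.series} has dimension $k+r+r'+1$. Its term $j=1$ is a monomial of the same size as its leading monomial.

\begin{lem}\label{lem.basic}
If the weights of $u\in W$ are bounded below, then $u$ is a finite sum of basic elements. The numbers $\nu$ can be taken divisible by any given positive integer.
\end{lem}

\begin{proof}
By (P2), we may assume that the levels are cuboids. By (P1), we may further assume that the set of weights is either a point or a progression $\{b+\nu j\mid0\le j<s\}$ with $s\notin\NN$, along which each side length is $\infty$ or $c+\lambda j$ with $\lambda\in\ZZ$. Splitting the progression makes $\nu$ as divisible as we like.

Now cut the sides as in the proof of \cite[Proposition~3.3.2]{CH18}. If $\lambda\ge0$, use $[0,c)$ and $\lambda$ copies of $[0,j)$. If $\lambda<0$, then $s\ne\infty$, and we use $[0,c+\lambda(s-1))$ and $-\lambda$ copies of $[0,s-1-j)$. Multiply out, treating constant factors in $\NN$ as multiplicities. The bounds on the number of factors hold because $u$ has dimension at most $d+1$ and its levels have dimension at most $d$.
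\end{proof}

\subsection{Monomial maps and shuffles}

From now on we use the coordinates $x_i:=y_i$ ($i\le d$) and $z:=y_1\cdots y_n$ on $K^n$, outside the negligible set where some $x_i$ vanishes. A bijection is special if and only if it preserves
\[
\eta:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_d}{x_d}\wedge dz=dy_1\wedge\dots\wedge dy_n .
\]

For $m>e$, let $Q_m\subseteq K^\times$ be the $F$-definable group whose $F$-points are $\pi^\ZZ(1+\pi^m\cO_F)$. A \emph{congruence group} is an $F$-definable multiplicative group $U\subseteq K^d$ whose $F$-points are $(\pi^\ZZ)^d\cdot U_0$, for an open subgroup $U_0$ of $(1+\pi^{e+1}\cO_F)^d$. These sets of $F$-points are indeed definable, being subgroups of finite index. Put $|U|:=\mu(U_0)$, which is a power of $p$.

Fix $m>e$. For definable $\Lambda\subseteq Z^d\times Z$ and $\xi\in F^\times$, consider the set
\begin{equation}\label{eq.piece}
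\{(x,z)\mid x\in U,\ z\in\xi Q_m,\ (v(x),v(z/\xi))\in\Lambda\}.
\end{equation}
For $\rho\in p^\ZZ$, choose $U$ with $|U|\le\rho$, and let $\langle\Lambda;\rho,\xi\rangle\in M$ be $\rho/|U|$ times the class of \eqref{eq.piece}. This does not depend on $U$. Indeed, for $U'\subseteq U$, the $|U|/|U'|$ cosets of $U'$ in $U$ have representatives in $U_0$, and multiplying $x$ by these preserves $\eta$ and $v(x)$. The symbol is additive in $\Lambda$, satisfies $\langle\Lambda;p\rho,\xi\rangle=p\langle\Lambda;\rho,\xi\rangle$, and depends on $\xi$ only modulo $1+\pi^m\cO_F$.

\begin{lem}\label{lem.linear}
Let $\Lambda\to\Lambda'$ be a definable bijection of the form $(\gamma,j)\mapsto(A\gamma+\beta(j),j)$, with $A\in\GL_d(\QQ)$. Then
\[
\langle\Lambda;\rho,\xi\rangle=\langle\Lambda';\ |\det A|\,\rho,\ \xi/\det A\rangle ,
\]
where $|\cdot|$ is the absolute value of $F$.
\end{lem}

\begin{proof}
Assume first that $A$ has integer entries, so that $\beta$ takes values in $Z^d$. The logarithm identifies $U_0$ isometrically with a $\ZZ_p$-lattice in $F^d$, and it turns the monomial map $x\mapsto x^A$ into the linear map $A$. Hence the monomial map is injective on $U_0$, and its image defines a congruence group $U'$ with $|U'|=|\det A|\,|U|$. For every $\gamma$, it maps $\{x\in U\mid v(x)=\gamma\}$ bijectively to $\{x\in U'\mid v(x)=A\gamma\}$. This holds in $F$ and therefore in $K$.

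Choose a definable function $c(z)\in U'$ with $v(c(z))=\beta(v(z/\xi))$. Then
\[
(x,z)\mapsto(c(z)\,x^A,\ z/\det A)
\]
is a bijection from the set \eqref{eq.piece} for $(\Lambda,U,\xi)$ to the one for $(\Lambda',U',\xi/\det A)$. It preserves $\eta$, since the terms involving $dc$ vanish after wedging with $dz$.

In general, let $\ell$ be a common denominator of $A$, and apply the integral case to the maps from $\Lambda$ and from $\Lambda'$ to $\{(\ell\gamma,j)\mid(\gamma,j)\in\Lambda'\}$.
\end{proof}

The next lemma removes the determinant. It needs $d\ge1$.

\begin{lem}\label{lem.shuffle}
For all $k\in\QQ^\times$, we have $\langle\Lambda;\rho,\xi\rangle=\langle\Lambda;|k|\rho,\xi/k\rangle$.
\end{lem}

\begin{proof}
The $k$ for which this holds for all $\rho,\xi$ form a group, and this group contains the negative number $1-p^m$. So we may assume that $k$ is a positive integer. By cell decomposition, we may assume that the fibres of $\Lambda$ in the direction of the first coordinate are of the form $\{\alpha+\lambda i\mid0\le i<a\}$. Here $\lambda\in\ZZ\setminus\{0\}$, $\alpha$ is a linear function of the other coordinates, and $a$ is such a function or $\infty$. Lemma~\ref{lem.linear} applies, with $\det A=k$, to any map which fixes the other coordinates and replaces $i$ by $ki$ plus a linear function of them.

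Suppose $a\ne\infty$. After a partition, $a=ka'+r$ with $r\in\{0,\dots,k-1\}$ constant. Consider the following permutation of $[0,a)$:
\[
i\mapsto\begin{cases}
k(i-la')+l&\text{if }la'\le i<(l+1)a',\quad 0\le l<k,\\
ki-(k-1)(ka'+l)&\text{if }i=ka'+l,\quad 0\le l<r.
\end{cases}
\]
Each of its finitely many pieces has the above form, and the claim follows by additivity.

Suppose $a=\infty$. The maps $i\mapsto ki+l$, for $0\le l<k$, give
\[
k\langle\Lambda;\rho,\xi\rangle=\langle\Lambda;|k|\rho,\xi/k\rangle .
\]
So it suffices to show that $\bx:=\langle\Lambda;\rho,\xi\rangle$ satisfies $2\bx=\bx$. Put $\by:=\langle\Lambda;p^{-m}\rho,\xi\rangle$, so that $\bx=p^m\by$. The displayed identity for $k=1+p^m$, applied to $\by$, reads $\bx+\by=\by$. Adding $(p^m-1)\by$ gives $2\bx=\bx$.
\end{proof}

\begin{prop}\label{prop.lift}
For $m>e$ and $\xi\in F^\times$, the assignment $\Lambda\mapsto\langle\Lambda;q^m/|\xi|,\xi\rangle$ induces a homomorphism $T\colon W\to M$. We call these homomorphisms \emph{lifts}. They have the following properties.
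\begin{enumerate}
\item $\Vol T(\Lambda)$ is the germ obtained by specialising the parameters in $\sum_{\lambda\in\Lambda}q^{-w(\lambda)}$.
\item For each $T$ there is an integer $\nu_0\ge1$ with $T((qt)^{\nu_0}u)=T(u)$ for all $u\in W$.
\item All lifts have the same restriction $T_0$ to $W'$. For $u\in W'$ we have $T_0(qtu)=T_0(u)$, $u\fg\in W$ and $T(u\fg)\propto T_0(u)$. For monomials of degree at most $d$, we have $T_0(\fm)\asymp[B(\fm)]$.
\item Every $n$-set $X$ is in special bijection with a finite disjoint union of sets \eqref{eq.piece}, each of which has class $T(\Lambda)$ for some lift $T$. A given definable function $h\colon X\to Z$ can be made to factor through a definable function on each $\Lambda$.
\item Multiplication by $q$ is injective on $M$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a weight-preserving definable bijection $\Lambda\to\Lambda'$. After a partition, it and its inverse are linear, with matrices $A$ and $A'$ in the variable $\gamma$. Differences of points of one level of $\Lambda$ are killed by $A'A-1$, and $A$ is injective on $E:=\ker(A'A-1)\subseteq\QQ^d$. Choose $\tilde A\in\GL_d(\QQ)$ agreeing with $A$ on $E$. Then $(A-\tilde A)\gamma$ is constant on each level, so the bijection has the form required in Lemma~\ref{lem.linear}, with matrix $\tilde A$. Together with Lemma~\ref{lem.shuffle}, this gives $\langle\Lambda;\rho,\xi\rangle=\langle\Lambda';\rho,\xi\rangle$. Thus $T$ is well defined. Put $\rho:=q^m/|\xi|$.

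(1) Over $F$, the part of \eqref{eq.piece} above $(\gamma,j)$ has measure $|U|\,|\xi|q^{-m-j}$. Multiplying by $\rho/|U|$ gives $q^{-j}$.

(2) Choose $r\ge1$ with $p^r\in\pi^{er}(1+\pi^m\cO_F)$, and put $\nu_0:=er$. By Lemma~\ref{lem.shuffle},
\[
\langle\Lambda;\rho,\xi\rangle=\langle\Lambda;q^{\nu_0}\rho,p^r\xi\rangle=q^{\nu_0}\langle t^{\nu_0}\Lambda;\rho,\xi\rangle .
\]

(3) We may assume that $u$ is the graph of $w\colon\Gamma\to Z$, with $\Gamma\subseteq Z^d$. For $\rho'\in p^\ZZ$ and small $U$, let $D(w;\rho')$ be $\rho'/|U|$ times the class of
\[
\{(x,z)\mid x\in U,\ v(x)\in\Gamma,\ v(z)\ge w(v(x))\}.
\]
As before, this is independent of $U$. Translating $z$ by a definable function of $x$ is special. So, using Skolem functions, a definable family of balls in the variable $z$ can be moved to the origin. Cutting each ball into $q$ balls, we get $D(w;\rho')=qD(w+1;\rho')=D(w+1;q\rho')$. The fibres of \eqref{eq.piece} over $x$ are balls as well, and hence
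\[
T(u)=D(w+v(\xi)+m;\ q^{v(\xi)+m})=D(w;1).
\]
This is independent of $T$, and it does not change if $u$ is replaced by $qtu$. The product $u\fg$ is the class of $\{(\gamma,j)\mid \gamma\in\Gamma,\ j\ge w(\gamma)\}$, so $T(u\fg)\le D(w+v(\xi);\rho)=q^mT_0(u)$. Finally, if $u=\fm$, then $T_0(\fm)$ and $[B(\fm)]$ are both positive multiples of $D(w;|U|)$.

(4) We claim that for $X\subseteq K^r$ and finitely many definable $h_i\colon X\to Z$, the set $X$ is, up to smaller dimension, a finite disjoint union of pieces with the following property. A map of the form $y_i\mapsto y_i-c_i(y_1,\dots,y_{i-1})$ sends the piece onto a set
\[
\{y\in\lambda_1Q_m\times\dots\times\lambda_rQ_m\mid v(y)\in\Gamma\},\qquad\lambda_i\in F^\times,
\]
on which the $h_i$ are definable functions of $v(y)$. Note that $m$ can always be increased by partitioning. For the induction step, decompose into cells as in Section~\ref{s.facts}, subtract the centre, and apply the claim to $D$ and the functions $\alpha,\beta,\delta_i$. This suffices because, for $m$ large, the class of an element modulo $\ell$-th powers is determined by its class modulo $Q_m$ and its valuation modulo $\ell$.

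For $r=n$ these maps are special. After a diagonal map of determinant $1$, we have $\lambda_1=\dots=\lambda_d=1$, and the piece has the form \eqref{eq.piece} with $U=Q_m^d$. Multiplying $\xi$ by a power of $\pi$ and translating $\Lambda$ accordingly, we achieve $|U|=q^m/|\xi|$.

(5) The linear map $y_n\mapsto py_n$ conjugates special bijections to special bijections, so it induces an automorphism $\tau$ of $M$. By Lemma~\ref{lem.shuffle},
\[
\langle\Lambda;\rho,\xi\rangle=\langle\Lambda;q^e\rho,p\xi\rangle=q^e\tau\langle\Lambda;\rho,\xi\rangle .
\]
By (4), $q^e\tau$ is therefore the identity of $M$.
\end{proof}

\subsection{Comparison and cancellation}

\begin{lem}\label{lem.compare}
Let $T$ be a lift.
\begin{enumerate}
\item If $\fm\preceq\fm'$ are monomials of degree at most $d$, then $T_0(\fm)\propto T_0(\fm')$.
\item If $u$ is basic with leading monomial $\fm$, then $T(u)\asymp T_0(\fm)$.
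\item If the weights of $u\in W$ are not bounded below, then $\bx\propto T(u)$ for all $\bx\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
Iterating Proposition~\ref{prop.lift}(3), we obtain
\begin{equation}\label{eq.iterate}
T(u\fg^i)\propto T_0(u)\qquad\text{if }u\in W'\text{ and }\dim u+i\le d+1.
\end{equation}

(1) Let $\fm=t^ba_1\cdots a_k$ and $\fm'=t^{b'}a'_1\cdots a'_{k'}$, with the factors in decreasing order. The component $H=\ZZ$ shows that $c:=b-b'$ is larger than some integer. Since $T_0(t\fm)\asymp T_0(\fm)$, we may assume $c>0$. Let $H_0$ be the convex subgroup generated by $c$, let $l:=\deg_{H_0}\fm$ and $i:=k-l$, and put $\fm'':=t^{b'}a_1\cdots a_l$.

The level of weight $c$ of $\fg^{i+1}$ is the simplex $\{\gamma\in N^{i+1}\mid\sum\gamma_h=c\}$. If $i>0$, it contains a copy of $[0,\lfloor c/i\rfloor)^i$, and each of $a_{l+1},\dots,a_k$ is at most an integer multiple of $\lfloor c/i\rfloor$. So in any case $\fm\propto\fm''\fg^{i+1}$ in $W$, and \eqref{eq.iterate} gives $T_0(\fm)\propto T_0(\fm'')$.

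For $h\le l$, let $H$ be the largest convex subgroup not containing $a_h$. Then $c\in H$, so $\deg_H\fm'\ge\deg_H\fm\ge h$. Hence $a'_h\notin H$, which means that $a_h$ is at most an integer multiple of $a'_h$. Therefore $\fm''\propto\fm'$ in $W$.

(2) Let $u$ be the series \eqref{eq.series}. Its term $j=1$ and part (1) give $T_0(\fm)\propto T(u)$. Conversely, since $\nu\ge r$, the map
\[
(j,i_1,\dots,i_r)\mapsto(i_1,\dots,i_r,\nu j-i_1-\dots-i_r)
\]
embeds $\sum_jj^rt^{\nu j}$ into $\fg^{r+1}$. So $u\le\fm\fg^{r+1}$, and \eqref{eq.iterate} applies.

(3) We have $u\ge u_0:=\sum_{i\in N}t^{b-\nu i}$ for some $b\in Z$ and some integer $\nu\ge1$. The level of weight $j$ of $u_0\fg^d$ is
\[
\{(i,i_1,\dots,i_d)\in N^{d+1}\mid b-\nu i+i_1+\dots+i_d=j\}.
\]
It contains a copy of $N^d$, uniformly in $j$: choose $i_2,\dots,i_d$ freely, then any $i\ge\max(b-j,0)+i_2+\dots+i_d$, and solve for $i_1$. Thus $\fo\le u_0\fg^d$. By \eqref{eq.o} and \eqref{eq.iterate}, $T'(u')\propto T_0(u_0)\le T(u)$ for all lifts $T'$ and all $u'\in W$. Now use Proposition~\ref{prop.lift}(4).
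\end{proof}

\begin{lem}\label{lem.cancel}
If $\bx+\bz=\by+\bz$ in $M$, with $\bz\propto\bx$ and $\bz\propto\by$, then $\bx=\by$.
\end{lem}

\begin{proof}
We start with a standard argument on commutative semigroups. Choose $\ell$ with $\bz\le\ell\bx$ and $\bz\le\ell\by$. Then $\bx+\ell\bx=\by+\ell\bx$ and $\bx+\ell\by=\by+\ell\by$. For $k\ge2\ell$, exchanging one summand at a time gives $k\bx=\ell\bx+(k-\ell)\by=k\by$. Now take $k$ to be a power of $q$ and apply Proposition~\ref{prop.lift}(5).
\end{proof}

\section{Injectivity of the volume}\label{s.fin}

\subsection{The volume determines the sizes}

The first assertion of the next lemma is a form of Perron's classical lemma on ordered groups.

\begin{lem}\label{lem.basis}
Given finitely many bounded monomials, there are $\epsilon_1,\dots,\epsilon_l\in N$, with $1,\epsilon_1,\dots,\epsilon_l$ linearly independent over $\ZZ$, such that all factors of the monomials lie in $\NN+\sum\NN\epsilon_i$ and all exponents lie in $\ZZ+\sum\ZZ\epsilon_i$. The volumes of the \emph{standard monomials}
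\[
t^{\beta_1\epsilon_1+\dots+\beta_l\epsilon_l}\epsilon_1^{\alpha_1}\cdots\epsilon_l^{\alpha_l}\qquad(\alpha\in\NN^l,\ \beta\in\ZZ^l)
\]
are linearly independent over $\QQ$.
\end{lem}

\begin{proof}
Choose $\bar\epsilon\in N^l$ with the required properties except independence, and with $l$ minimal. If there were a linear relation, (P1) applied to its set of solutions in $N^l$ would express $\bar\epsilon$ as $\gamma_0+\epsilon'_1\gamma_1+\dots+\epsilon'_{l'}\gamma_{l'}$, with $l'<l$, $\epsilon'_i\in N$ and $\gamma_i\in\NN^l$. This contradicts minimality.

A linear relation between the volumes is an identity $\sum_\beta P_\beta(\gamma)q^{-\beta\cdot\gamma}=0$, with polynomials $P_\beta$, valid at the integer points of a $\emptyset$-definable subset of $Z^l$ containing $\bar\epsilon$. By (P1) and independence, this subset contains $\gamma_0+\NN\gamma_1+\dots+\NN\gamma_l$ for some $\gamma_i\in\ZZ^l$ with $\gamma_1,\dots,\gamma_l$ a basis of $\QQ^l$. Distinct exponential functions on $\NN^l$ are linearly independent over the polynomials. So all $P_\beta$ vanish.
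\end{proof}

Multiplying out, each of the given monomials $\fm$ becomes a sum of terms $t^i\fs$, with $i\in\ZZ$, $\fs$ standard, $\fs\preceq\fm$ and $\deg\fs\le\deg\fm$. At least one $\fs$ has the same size as $\fm$: in each factor, pick the largest $\epsilon_h$ that occurs.

By Proposition~\ref{prop.lift}(4) and Lemma~\ref{lem.basic}, each $\bx\in M$ has a \emph{presentation} $\bx=\sum T_i(u_i)$, in which each $u_i$ is either basic or has weights unbounded below. If some $u_i$ is of the second kind or has an unbounded leading monomial, then $\Vol(\bx)=\infty$ by Proposition~\ref{prop.lift}(1). The next lemma covers the other case.

\begin{lem}\label{lem.expand}
Let $\bx=\sum T_i(u_i)$, where the $u_i$ are basic with bounded leading monomials $\fm_i$. Then $\Vol(\bx)\in R_\Sigma$, where $\Sigma$ is the set of maximal elements among the $\sz(\fm_i)$. Moreover, $\Sigma$ depends only on $\Vol(\bx)$.
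\end{lem}

\begin{proof}
Consider a series $u$ as in \eqref{eq.series}, with bounded leading monomial $\fm$, and abbreviate $a:=a_1\cdots a_k$. For natural numbers $s$ we have
\[
\sum_{0\le j<s}j^r(s-1-j)^{r'}q^{-\nu j}=P_0(s)-q^{-\nu s}P_1(s),
\]
where
\[
P_0(s)=\sum_{j\ge0}j^r(s-1-j)^{r'}q^{-\nu j},\qquad P_1(s)=\sum_{j\ge0}(s+j)^r(-1-j)^{r'}q^{-\nu j}.
\]
These are polynomials over $\QQ$. The first has degree $r'$ and positive leading coefficient, and the second has degree at most $r$. If $s=\infty$, only the constant $P_0$ occurs. The monomials $t^bas^h$ with $h<r'$ are strictly smaller than $\fm$. So are the monomials $t^{b+\nu s}as^h$ with $h\le r$: their size has the same $H$-component as that of $\fm$ if $s\in H$, and a smaller one if $s\notin H$. Thus $\Vol T(u)$ is a positive multiple of $\Vol(\fm)$ plus a linear combination of volumes of strictly smaller monomials of degree at most $d$. In particular $\Vol(\bx)\in R_\Sigma$.

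Now expand $\Vol(\bx)$ in standard monomials, for any $\bar\epsilon$ adapted to all the monomials above. Every standard monomial that occurs has size below an element of $\Sigma$. For $\sigma\in\Sigma$, standard monomials of size $\sigma$ arise only from the $\fm_i$ of size $\sigma$. They do arise from these, and with positive coefficients. So $\Sigma$ is the set of maximal sizes occurring in the expansion. Two presentations with the same volume have the same expansion with respect to a common $\bar\epsilon$, and hence the same $\Sigma$.
\end{proof}

\subsection{Division and summation below a given set}\label{s.division}

Fix $\bx\in M$ of finite volume, and put
\[
V:=\{u\in W\mid T(u)\propto\bx\},\qquad V':=V\cap W'.
\]
The lift of an element of $V$ has finite volume, so this element is a sum of basic elements with bounded leading monomials. Hence by Lemma~\ref{lem.compare}, $V$ is independent of $T$ and stable under $t^{\pm1}$. Also, if a basic element lies in $V$, so does every basic element whose leading monomial has smaller or equal size. Clearly $V$ and $V'$ are closed under summands.

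By (P3), sending $u$ to the function $j\mapsto\#w^{-1}(j)$ embeds $V$ into the torsion-free group of all functions $Z\to\Sym Z$. Let $L$ and $L'$ be the subgroups generated by $V$ and $V'$. They are the Grothendieck groups of $V$ and $V'$, and they are modules over $\ZZ[t^{\pm1}]$.

\begin{lem}\label{lem.division}
Let $\nu_0\ge1$ be an integer, let $L_*$ be $L$ or $L'$, and put $\bar L_*:=L_*/(1-(qt)^{\nu_0})L_*$.
\begin{enumerate}
\item The group $\bar L_*$ is torsion-free.
\item Each element of $\bar L_*$ has a positive multiple which is a $\ZZ$-linear combination of monomials from $V$.
\item For each monomial $\fm\in V$ and each integer $\ell\ge1$, there is $u\in V'$ with $\fm=\ell u$ in $\bar L_*$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\ell\ge1$. Every $u\in V$ can be written as
\begin{equation}\label{eq.euclid}
u=\ell u'+u'',
\end{equation}
where each level of $u''$ has fewer than $\ell$ points. To see this, apply (P2), divide all side lengths by $\ell$ with remainder, and multiply out. The remaining terms have a uniformly finite number of points in each level, and we collect these in groups of $\ell$. The summands $u',u''$ lie in $V$, and they lie in $V'$ if $u$ does.

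(1) The map $Z\to Z/\ell Z=\ZZ/\ell\ZZ$ induces a ring homomorphism $\Sym Z\to\ZZ/\ell\ZZ$. By \eqref{eq.euclid}, the reduction of any $f\in L_*$ is a definable function $Z\to\ZZ/\ell\ZZ$ with support bounded below, and it vanishes only if $f\in\ell L_*$. Now suppose $\ell f=(1-(qt)^{\nu_0})f'$ with $f,f'\in L_*$. Then $f'(j)\equiv q^{\nu_0}f'(j-\nu_0)$ modulo $\ell$ for all $j$. So the support of the reduction of $f'$ has no least element, and it must be empty. Thus $f'=\ell f''$ with $f''\in L_*$, and $f=(1-(qt)^{\nu_0})f''$.

(2) By Lemma~\ref{lem.basic}, it suffices to treat a series $u$ as in \eqref{eq.series} which lies in $V$ (respectively $V'$) and has $\nu_0\mid\nu$. Write $a:=a_1\cdots a_k$. For $P\in\ZZ[X,Y]$ with $\deg_XP\le r$ and $\deg_YP\le r'$, put
\[
u[P]:=t^ba\sum_{0\le j<s}P(j,s-1-j)\,t^{\nu j}.
\]
This lies in $L_*$, because it is a combination of basic elements whose leading monomials and dimensions do not exceed those of $u$. Comparing levels gives
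\[
(1-t^\nu)\,u[P]=u[P-P(X-1,Y+1)]+t^ba\,P(-1,s)-t^{b+\nu s}a\,P(s-1,0),
\]
where the last term is omitted if $s=\infty$. The last two terms are combinations of monomials of degree at most $d$ which are below the leading monomial of $u$, and which hence lie in $V$. In $\bar L_*$, multiplying the left hand side by $q^\nu$ gives $(q^\nu-1)u[P]$. We conclude by induction on the total degree of $P$.

(3) Let $t^b$ be the power of $t$ in $\fm$. By \eqref{eq.euclid}, $\fm=\ell u'+it^b$ with $u'\in V'$ and $i\in\NN$, so it suffices to treat $t^b$. Choose a multiple $\nu\ge d$ of $\nu_0$ such that $\ell$ divides $q^{2\nu}-q^\nu$. The series $u_0:=\sum_{j\in N}t^{b+\nu j}$ has leading monomial $t^b\preceq\fm$ and dimension $1\le d$, so it lies in $V'$. In $\bar L_*$ we have
\[
t^b=(1-t^\nu)u_0=(q^{2\nu}-q^\nu)\,t^{2\nu}u_0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm.fin}}

The first assertion follows from Lemma~\ref{lem.expand} and the paragraph before it, and we know that special bijections preserve volume. Conversely, let $\bx,\by\in M$ have the same finite volume. By Lemmas~\ref{lem.expand} and \ref{lem.compare}, $\bx\asymp\by$. Let $G$ be the Grothendieck group of the semigroup $\{\bz\in M\mid\bz\propto\bx\}$. By Lemma~\ref{lem.cancel}, it suffices to prove that $\bx-\by=0$ in $G$.

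With the notation of Section~\ref{s.division}, we have $\bx-\by=\sum\pm T_i(u_i)$ with $u_i\in V$. Choose $\nu_0$ so that Proposition~\ref{prop.lift}(2) holds for all the $T_i$. Then each $T_i$ induces a homomorphism $\bar L\to G$.

The map $L'\to\bar L$ is surjective. Indeed, given $f\in\bar L$, Lemma~\ref{lem.division}(2) expresses some multiple $\ell f$ through monomials. By part (3), $\ell f=\ell f'$ for some $f'$ coming from $L'$, and by part (1), $f=f'$. Since all lifts agree on $W'$, it follows that $\bx-\by=T_0(f)$ for some $f\in L'$.

By Proposition~\ref{prop.lift}(3), $T_0\colon L'\to G$ factors through $L'/(1-qt)L'$. In this quotient, some positive multiple of $f$ is a combination of monomials, by Lemma~\ref{lem.division}(2) with $\nu_0=1$. Expand these in standard monomials, which again lie in $V'$, and remove the integer powers of $t$ by multiplying with a power of $q$. We obtain
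\[
\ell f=\sum c_i\fs_i\qquad\text{in }L'/(1-qt)L',
\]
with $\ell\ge1$, $c_i\in\ZZ$ and distinct standard monomials $\fs_i$. Taking volumes gives $\sum c_i\Vol(\fs_i)=\ell(\Vol\bx-\Vol\by)=0$, so all $c_i$ vanish by Lemma~\ref{lem.basis}. The quotient is torsion-free by Lemma~\ref{lem.division}(1), so $f$ vanishes in it. Hence $\bx-\by=T_0(f)=0$. \qed

\section{Sets of infinite volume}\label{s.inf}

\subsection{An invariant: multisize}

\begin{prop}\label{prop.size}
Let $\fm,\fm_1,\dots,\fm_r$ be monomials of degree at most $d$. Then $B(\fm)\lesssim\bigsqcup_iB(\fm_i)$ if and only if $\fm\preceq\fm_i$ for some $i$. Moreover, $\bigsqcup_iB(\fm_i)$ is not full.
\end{prop}

\begin{proof}
The ``if'' part follows from Lemma~\ref{lem.compare}(1). For the converse, suppose first that all the monomials are bounded. Since $[B(\fm)]\asymp T_0(\fm)$, and likewise for the $\fm_i$, there are $\ell\ge1$ and $\bz\in M$ such that $T_0(\fm)+\bz$ and $\ell\sum T_0(\fm_i)$ have the same finite volume. Lemma~\ref{lem.expand} then gives $\fm\preceq\fm_i$ for some $i$.

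For the general case, let $K'\succ K$ be the definable closure of $K$ and an element of valuation $\omega>Z$. The value group $Z'$ of $K'$ lies in the divisible hull of $Z+\ZZ\omega$, so $\NN\omega$ is cofinal in it. We work over $K'$, and we write $\fm[a]$ for the result of replacing each factor $\infty$ of $\fm$ by $a$.

After repeating the $\fm_i$, the given embedding maps $B(\fm[\omega])\subseteq B(\fm)$ onto a subset $X$ of $Y:=\bigsqcup B(\fm_i)$. This $X$ has finite volume. Define $h\colon Y\to Z'$ on $B(\fm_i)$ as the maximum of $0$ and of the valuations of the coordinates belonging to the factors $\infty$. Apply Proposition~\ref{prop.lift}(4) to $X$ and $h$, and decompose the resulting sets $\Lambda$ into basic elements. By Lemma~\ref{lem.compare}(2) and the bounded case, one of them has leading monomial $\succeq\fm[\omega]$. One of its levels is a bounded monomial $\fm'$ of the same size as this leading monomial.

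This level is a bounded subset of $\Lambda$, so $h<\ell\omega$ on it for some $\ell\in\NN$. The corresponding part of $X$ thus lies in $\bigsqcup B(\fm_i[\ell\omega])$. By the bounded case again,
\[
\fm[\omega]\preceq\fm'\preceq\fm_i[\ell\omega]\qquad\text{for some }i.
\]
The convex hull in $Z'$ of a convex subgroup of $Z$ does not contain $\omega$. Taking the components of the sizes at these convex hulls, we get $\fm\preceq\fm_i$.

Finally, if $Y$ were full, we would have $B(t^{-\omega})\lesssim Y$ over $K'$. The first assertion, applied over $K'$, would give $t^{-\omega}\preceq\fm_i$ for some $i$. This fails at $H=\ZZ$.
\end{proof}

Consider a presentation $[X]=\sum T_i(u_i)$. By Proposition~\ref{prop.size} and Lemma~\ref{lem.compare}, $X$ is full if and only if some $u_i$ has weights unbounded below. Otherwise, $\msz(X)$ is the finite set of maximal sizes of the leading monomials of the $u_i$. Sorting the $u_i$ according to whether their leading monomial is bounded yields a partition $X=X_f\sqcup X_u$ as required in Theorem~\ref{thm.gen}.

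\subsection{Proof of Theorem~\ref{thm.gen}}

The next lemma is an analogue of \cite[Corollary~5.1.3]{CH18}.

\begin{lem}\label{lem.absorb}
If $Y$ is full or purely infinite and $X\lesssim Y$, then $[X]+[Y]=[Y]$.
\end{lem}

\begin{proof}
We may assume $[X]=T(u)$. It suffices to find $u^+\in W$ with $u+u^+=u^+$ and $T(u^+)\propto[Y]$, because then Lemma~\ref{lem.cancel} applies to
\[
([X]+[Y])+T(u^+)=[Y]+T(u^+).
\]
If $Y$ is full, take $u^+:=\fo$ and use Lemma~\ref{lem.compare}(3).

Otherwise $X$ is not full, so we may assume that $u$ is basic. Its leading monomial $\fm$ satisfies $\fm\preceq\fm'$ for some unbounded $\fm'$ with $T_0(\fm')\propto[Y]$. We obtain $u^+$ from $u$ as follows. If $\fm$ has positive degree, replace by $\infty$ one factor $a_i$ or $s-1-j$ which corresponds to the largest factor of $\fm$. If $\fm$ has degree $0$, replace one factor $j$ by $\infty$, or multiply by $\infty$ if there is no such factor. Then $u^+$ is basic, and $u+u^+=u^+$. The leading monomial $\fm^+$ of $u^+$ has the same exponent as $\fm$, and $\deg_H\fm^+=\max(1,\deg_H\fm)$. Since $\deg_H\fm'\ge1$ for all $H$, we get $\fm^+\preceq\fm'$, and so $T(u^+)\propto[Y]$.
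\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.gen}]
If $X$ and $Y$ are full, then $[X]=[X]+[Y]=[Y]$ by Lemma~\ref{lem.absorb}. It remains to prove the equivalences, where (1)$\Rightarrow$(2) is trivial.

(2)$\Rightarrow$(3). The set $\msz(X_u)$ consists of the unbounded sizes in $\msz(X)$, so it equals $\msz(Y_u)$. Call it $\Sigma$. Let $X'\subseteq X_f$ be the part mapped into $Y_u$, and let $Y'\subseteq Y_f$ be the part coming from $X_u$. Then $\Vol X_f-\Vol Y_f=\Vol X'-\Vol Y'$. Since $X'\lesssim Y_u$ and $Y'\lesssim X_u$, both terms on the right lie in $R_\Sigma$ by Lemma~\ref{lem.expand}.

(3)$\Rightarrow$(1). Lemma~\ref{lem.compare} gives $[X_u]\asymp[Y_u]$, so $[X_u]=[Y_u]$ by Lemma~\ref{lem.absorb}. Let $\fm$ be a bounded monomial of degree at most $d$. By Lemma~\ref{lem.division}(3), applied to $\bx=T_0(\fm)$, $L_*=L'$ and $\nu_0=1$, every positive rational multiple of $\Vol(\fm)$ is the volume of an element $\propto T_0(\fm)$. Hence there are $\bz,\bz'\propto[X_u]$ of finite volume with
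\[
\Vol X_f+\Vol\bz=\Vol Y_f+\Vol\bz'.
\]
Theorem~\ref{thm.fin} gives $[X_f]+\bz=[Y_f]+\bz'$. Now add $[X_u]=[Y_u]$, which absorbs $\bz$ and $\bz'$.
\end{proof}

\section{Consequences}\label{s.cons}

\subsection{Consequences for definable sets}

First we remove the exceptional sets.

\begin{cor}\label{cor.everywhere}
If $X,Y\subseteq K^n$ are not negligible and $[X]=[Y]$, then there is a definable bijection from all of $X$ onto all of $Y$ whose Jacobian determinant is $1$ outside a negligible set.
\end{cor}

\begin{proof}
Take a special bijection $X\setminus X_0\to Y\setminus Y_0$. Adding a piece of a hyperplane to $X_0$, and its image to $Y_0$, we may assume $\dim X_0=\dim Y_0=n-1\ge1$. Infinite definable sets of equal dimension are in definable bijection, by \cite{Clu01} for $F$ and by \cite{DH} for $K$. Use this to extend the map to $X_0$.
\end{proof}

\begin{cor}\label{cor.F}
For $K=F$, we have $M=\QQ_{\ge0}\sqcup\{\infty_1,\dots,\infty_n\}$. Here sets of finite measure are sent to their measure, $\infty_k=[B(\infty^k)]$ for $k<n$, and $\infty_n=[F^n]$. Each $\infty_k$ absorbs $\QQ_{\ge0}$ and all $\infty_i$ with $i\le k$.

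In particular, for $m\le n$, definable sets $X\subseteq\cO_F^n$ and $Y\subseteq\cO_F^m$ have the same measure if and only if there is a special bijection $X\to Y\times\cO_F^{n-m}$.
\end{cor}

\begin{proof}
For $Z=\ZZ$, the size of a monomial is just its degree, and $R_\Sigma=\QQ$ for $\Sigma\ne\emptyset$. All non-negative rationals are volumes by Lemma~\ref{lem.division}(3). Now apply Theorems~\ref{thm.fin} and \ref{thm.gen} and Lemma~\ref{lem.absorb}.
\end{proof}

The hypothesis $n\ge2$ cannot be dropped, even for measure-preserving bijections.

\begin{exa}\label{ex.one}
Let $X:=\{x\in\cO_F\setminus\{0\}\mid v(x)\text{ is even}\}$, and let $Y$ be the union of the $q$ sets $c+\pi X$, where $c$ runs over representatives of the residue field. Both sets have measure $q/(q+1)$.

For definable $E\subseteq\cO_F$ and $c\in F$, the sequence $\theta_c(j):=q^j\mu\{x\in E\mid v(x-c)=j\}$ is eventually periodic. (Such sequences underlie the local densities of \cite{CCL}.) It is eventually constant unless $c$ is one of the finitely many boundary points of $E$. So we get an additive function
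\[
\delta(E):=\sum_c\lim_{k\to\infty}\bigl(\theta_c(k!)-\theta_c(k!+1)\bigr).
\]

Let $\phi\colon E\to E'\subseteq\cO_F$ be measure-preserving. Up to a finite set, $E$ is a disjoint union of a compact open subset of the domain of $\phi$ and of finitely many arbitrarily small sets $C=\{x\in c+\lambda(F^\times)^\ell\mid v(x-c)\ge j_0\}$, on which $\phi$ is given by a Puiseux series. Since $|\phi'|=1$, this series has the form $c'+a(x-c)+\cdots$ with $|a|=1$. So we may assume $v(\phi(x)-c')=v(x-c)$ on $C$. As $\phi$ sends compact open sets to compact open sets, $c'$ is the only boundary point of $\phi(C)$, and $\delta(\phi(C))=\delta(C)$. Hence $\delta(E)=\delta(E')$. But $\delta(X)=1-1/q$, whereas $\delta(Y)=1-q$.
\end{exa}

\subsection{Consequences for definable families}

\begin{thm}\label{thm.fam}
Let $(X_{\bar s})_{\bar s\in S}$ and $(Y_{\bar s})_{\bar s\in S}$ be definable families of $n$-sets over $F$, all of finite measure, where $S\subseteq F^l$ and $n\ge2$. The following are equivalent:
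\begin{enumerate}
\item $\mu(X_{\bar s})=\mu(Y_{\bar s})$ for all $\bar s\in S$.
\item There is a definable family of special bijections $X_{\bar s}\to Y_{\bar s}$.
\end{enumerate}
If the $X_{\bar s}$ and $Y_{\bar s}$ are subsets of $F^n$ of non-zero measure, the maps in (2) can be taken to be bijections from all of $X_{\bar s}$ onto all of $Y_{\bar s}$.
\end{thm}

\begin{proof}
Only (1)$\Rightarrow$(2) needs proof. Let $\bar c$ be a point of $S$ in an $|F|^+$-saturated elementary extension, and let $K$ be the definable closure of $F$ and $\bar c$. By (1) and the definition of germs, $X_{\bar c}$ and $Y_{\bar c}$ have the same finite volume. Theorem~\ref{thm.fin} gives a special bijection $X_{\bar c}\to Y_{\bar c}$, which is defined by a formula over $F$ with parameter $\bar c$. The set of $\bar s$ for which this formula defines a special bijection $X_{\bar s}\to Y_{\bar s}$ is $F$-definable and contains $\bar c$. By compactness, finitely many such sets cover $S$. For the last assertion, use Corollary~\ref{cor.everywhere} in the same argument.
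\end{proof}

\begin{exa}
Finiteness of the measures is necessary. The sets $B(t^b\infty)$, for $b=v(s)\in\ZZ$, are all in special bijection with $B(\infty)$. By Proposition~\ref{prop.size} applied to $b\notin\ZZ$, these bijections cannot be chosen uniformly.

There is also no version of the theorem for inequalities and embeddings. Let $n=3$, and define $B(\fm)$ by the same formula when the factors are natural numbers. For $a,b\in\NN$, the measure of $B(t^{-b}a)$ is at most that of $B(a^2)\sqcup B(t^{-2b})$, because $aq^b\le a^2+q^{2b}$. However, there is no definable family of measure-preserving embeddings, not even into several copies of the latter set. Indeed, for $b>\NN$ and $a>\NN b$, we have neither $t^{-b}a\preceq a^2$ nor $t^{-b}a\preceq t^{-2b}$.
\end{exa}

\subsection{Consequences for integrals}

In the last two corollaries we work over $F$, and identities are meant outside negligible sets.

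\begin{cor}\label{cor.forms}
Let $r\ge1$, and let $f$ and $g$ be nowhere vanishing definable functions on $X\subseteq F^r$ and $Y\subseteq F^r$, with $\int_X|f|=\int_Y|g|<\infty$. Then there is a definable bijection $\phi\colon X\times\cO_F\to Y\times\cO_F$ with
\[
\phi^*\bigl(g(x)\,dx_1\wedge\dots\wedge dx_r\wedge dy\bigr)=f(x)\,dx_1\wedge\dots\wedge dx_r\wedge dy .
\]
The same holds uniformly in definable families.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm.fam} to the images of $X\times\cO_F$ and $Y\times\cO_F$ under $(x,y)\mapsto(x,f(x)y)$ and $(x,y)\mapsto(x,g(x)y)$.
\end{proof}

\begin{cor}\label{cor.igusa}
Let $f,g\in\cO_F[x_1,\dots,x_n]$ be non-constant, with $n\ge2$. Regard them also as functions on $\cO_F^{n+1}$.
\begin{enumerate}
\item The congruences $f\equiv a$ and $g\equiv a$ modulo $\pi^k$ have the same number of solutions for all $a$ and $k$ if and only if $f=g\circ\phi$ for a special bijection $\phi$ of $\cO_F^{n+1}$.
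\item The Igusa zeta functions $\int_{\cO_F^n}|f|^s$ and $\int_{\cO_F^n}|g|^s$ are equal if and only if $|f|=|g\circ\phi|$ for a measure-preserving bijection $\phi$ of $\cO_F^{n+1}$.
\end{enumerate}
\end{cor}

\begin{proof}
The first conditions in (1) and (2) say that $f_*\mu=g_*\mu$ and $|f|_*\mu=|g|_*\mu$, respectively. So both ``if'' parts are clear.

(1) After special linear automorphisms of $\cO_F^n$, we may assume $\partial_1f\ne0$ and $\partial_1g\ne0$. Where $\partial_1f$ does not vanish, the map
\[
(x,y)\mapsto(f(x),x_2,\dots,x_n,y/\partial_1f(x))
\]
has Jacobian determinant $1$ and fibres of bounded finite cardinality. By Skolem functions, it is injective on the pieces of a finite definable partition. So it gives a special bijection from $\cO_F^{n+1}$ to the total space of a family of $n$-sets $(X_a)_{a\in F}$, which turns $f$ into the coordinate $a$. Define $(Y_a)_a$ in the same way from $g$.

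By Fubini, $\mu(X_a)$ and $\mu(Y_a)$ are densities of $f_*\mu$ and $g_*\mu$, so they are finite and equal for almost all $a$. On the pieces of a finite definable partition, each of these functions is $\infty$ or a polynomial in valuations and absolute values of nowhere vanishing definable functions of $a$. (This is Denef's theorem \cite{Den85}; it also follows by compactness from the first assertion of Theorem~\ref{thm.fin}.) Hence they are locally constant outside a finite set, and so they are finite and equal there. Now apply Theorem~\ref{thm.fam}.

(2) Fix $m>e$, and choose definable functions $\tilde f,\tilde g$ with values in $Q_m$ and with the same valuations as $f,g$. Theorem~\ref{thm.fam} gives a definable family of special bijections
\[
\phi_a\colon\{x\in\cO_F^n\mid |f(x)|=|a|\}\to\{x\in\cO_F^n\mid|g(x)|=|a|\},\qquad a\in Q_m.
\]
For $(x,y)\in\cO_F^n\times(1+\pi^m\cO_F)$, put $a:=\tilde f(x)y$, $x':=\phi_a(x)$ and $y':=a/\tilde g(x')$. Then $(x,y)\mapsto(x',y')$ is a bijection of $\cO_F^n\times(1+\pi^m\cO_F)$ with $|g(x')|=|f(x)|$. Its Jacobian determinant is the unit $\tilde f(x)/\tilde g(x')$. Finally, identify $1+\pi^m\cO_F$ with $\cO_F$ by an affine map.
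\end{proof}

\end{document}
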